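\documentclass[10pt,reqno,oneside]{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newcommand{\Oe}{\Omega_{\mathrm e}}
\newcommand{\Of}{\Omega_{\mathrm f}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\ee}{\mathrm e}
\newcommand{\ff}{\mathrm f}
\newcommand{\pp}{\mathrm p}
\newcommand{\cc}{\mathrm c}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\les}{\lesssim}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
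\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Normal modes of a fluid-structure system]
{On the completeness of normal modes\\ for the Stokes-Lam\'e system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider small oscillations of an elastic body immersed in a viscous
incompressible fluid in dimension $d\geq2$. For every Lipschitz interface, we
show that the evolution is the direct sum of an analytic semigroup and a group,
and we find the asymptotics of the parabolic and hyperbolic eigenvalues. For a
$C^1$ interface, the normal modes are complete in the energy space for all but
countably many viscosities, while for a body with a circular edge they are
incomplete for every viscosity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec01}

This paper is concerned with the question whether every small motion of an
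elastic body in a viscous fluid can be approximated by superpositions of normal
modes. The fluid obeys the Stokes equations, the body obeys the undamped Lam\'e
equations, and the velocities and tractions agree on the interface. The
generator of this system is not normal, and its resolvent is not compact. Since
the coupling acts through the boundary, the classical completeness theorems for
perturbations of self-adjoint operators do not apply to it directly.

The answer is known for the one-dimensional analog, in which a heat equation and
a wave equation are joined at a point. In 2003--2004, Zhang and Zuazua
\cite{ZZ1,ZZ2} showed for such models that the eigenvalues form a parabolic and
a hyperbolic branch and that the root vectors form a Riesz basis. The hyperbolic
eigenvalues $z$ approach the imaginary axis at the rate $|z|^{-1/2}$; see
also~\cite{BPS}. These results rest on an explicit characteristic equation.
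In several dimensions, the well-posedness of the Stokes-Lam\'e system was
established in \cite{DGHL,AT3}. Avalos and Triggiani \cite{AT1,AT2,AT3} pointed
out the lack of compactness of the resolvent, analyzed the spectrum on the
imaginary axis, and obtained backward uniqueness from resolvent bounds along
rays in the left half-plane. More recently, Disser \cite{Di} described the
long-time behavior in the presence of purely imaginary eigenvalues. For decay
rates in the multidimensional heat-wave system, see \cite{Du,H,RZZ,ZZ3}.
Related spectral problems include a viscous fluid with a free surface
\cite{KK}, a viscous fluid in an elastic shell \cite{O}, and second order
equations whose damping makes the entire semigroup analytic~\cite{JTW}. To the
best of our knowledge, the completeness of the modes and the existence of the
two branches have remained open for general domains in dimension $d\geq2$, for
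the Stokes-Lamé as well as the heat-wave system.

Here we prove that, for every Lipschitz interface, the energy space splits into
invariant subspaces of three types. On the hyperbolic subspaces, the generator
is similar to a compact perturbation of the generator of the clamped body, and
the modes are complete. On the parabolic subspace, it is similar to a
self-adjoint operator, and the modes form a Riesz basis. The third subspace
describes the creep of the interface. It is infinite dimensional, in contrast
to the case $d=1$, and it decides the question of completeness. If the
interface is $C^1$, then the modes are complete for all viscosities outside a
countable set, and their closed span always has finite codimension. If the body
is, for instance, a circular cylinder, then the codimension is infinite.

The first difficulty is to separate unbounded parts of the spectrum, for which
the Riesz integrals diverge. We compare the generator $\cA$ with a normal
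operator $\cA_0$, corresponding to a traction-free fluid and a clamped body, and
show that
\[
 \Vert (z-\cA)^{-1}-(z-\cA_0)^{-1}\Vert\les |z|^{-5/4}
\]
in sectors between the branches. The difference of the two Riesz integrals then
converges, as in the perturbation theory of dichotomous operators~\cite{WW}.
This estimate gives no information near the imaginary axis. There we combine
the hidden regularity of the elastic traction \cite{LLT} with a trace
inequality for the fluid velocity, a combination used for local existence
in~\cite{KLT}. It leads to a decoupling modulo compact operators, of the kind
known in thermoelasticity \cite{HPL}, which we turn into an exact similarity by
averaging in time.

The second difficulty is the essential spectrum. As is customary for damped
oscillations \cite{JTW,KK}, we use that $\cA$ is symmetric with respect to the
difference of the kinetic and potential energies. This form has infinitely many
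squares of both signs. However, it turns out to be definite, up to finitely
many dimensions, on the parabolic subspace and on the creep subspace, so that
Pontryagin's theorem applies. At an edge, we use singular waves of the type
known for sign-changing transmission problems \cite{BCC,Pe}, together with
Cook's method~\cite{RS}.

Section~\ref{sec02} contains the model and the statements. The trace and hidden
regularity inequalities are proven in Section~\ref{sec03} and the resolvent
estimates in Section~\ref{sec04}. The decomposition, Theorem~\ref{T01}, is
obtained in Section~\ref{sec05}, and the two results on completeness,
Theorems~\ref{T02} and~\ref{T03}, in Section~\ref{sec06}.

\section{The model and main results}\label{sec02}

Let $\Omega$ and $\Oe$ be bounded Lipschitz domains in $\RR^d$, where $d\geq2$,
such that $\overline{\Oe}\subset\Omega$ and
$\Of=\Omega\setminus\overline{\Oe}$ is connected. Denote by $n$ the outward
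normal on $\Gamma=\partial\Oe$, and set
\[
 e(w)=\tfrac12(\nabla w+(\nabla w)^T),\qquad
 \sigma(w)=2\mu e(w)+\lambda(\dive w)I,
\]
where $\mu>0$ and $d\lambda+2\mu>0$. Given a viscosity $\nu>0$ and a solid
density $\rho>0$, the Stokes-Lam\'e system reads
\begin{equation}\label{EQ01}
\begin{aligned}
 &u_t-\nu\Delta u+\nabla p=0,\qquad \dive u=0 &&\text{in }\Of,\\
 &\rho w_{tt}-\dive\sigma(w)=0&&\text{in }\Oe,\\
 &u=w_t,\qquad (2\nu e(u)-pI)n=\sigma(w)n&&\text{on }\Gamma,\\
 &u=0&&\text{on }\partial\Omega.
\end{aligned}
\end{equation}
All spaces below are complex. We write
\[
 (v,\phi)_\ff=\int_{\Of}v\cdot\bar\phi,\quad
 (v,\phi)_\ee=\rho\int_{\Oe}v\cdot\bar\phi,\quad
 a(v,\phi)=\int_{\Oe}\sigma(v):e(\bar\phi),\quad
 b(v,\phi)=2\nu\int_{\Of}e(v):e(\bar\phi)
\]
and
\[
 V=\{v\in H_0^1(\Omega):\dive v=0\text{ in }\Of\},\qquad
 V_\ff=\{v|_{\Of}:v\in V\},\qquad V_\ee=H_0^1(\Oe)\subset V.
\]
By Korn's inequality, $a+b$ is coercive on $V$, and $b$ is coercive on $V_\ff$.
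Let $H_\ff$ be the closure of $V_\ff$ in $L^2(\Of)$, and equip
$H=H_\ff\times L^2(\Oe)$ with
$(\cdot,\cdot)_H=(\cdot,\cdot)_\ff+(\cdot,\cdot)_\ee$. The embedding
$V\subset H$ is dense and compact. The displacements belong to
\[
 W=\Bigl\{w\in H^1(\Oe):\int_\Gamma w\cdot n=0\Bigr\}\Big/\{w:e(w)=0\},
\]
which is a Hilbert space with the inner product $a$. The constraint expresses
the conservation of volume; dropping it only adds the stationary state $w=x$.
The restriction map $D\colon V\to W$ is onto, by the solvability of the
divergence equation in $\Of$.

The energy space is $\cH=H\times W$. Its elements are $X=(v,w)$, where
$v=(u,w_t)$ is the velocity of both media. We say that $X\in\dom\cA$ and
$\cA X=(f,g)\in\cH$ if
\begin{equation}\label{EQ02}
 v\in V,\qquad g=Dv,\qquad
 (f,\phi)_H=-b(v,\phi)-a(w,\phi)\quad\text{for all }\phi\in V.
\end{equation}
Then $X_t=\cA X$ is the usual weak form of \eqref{EQ01}. We have
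\begin{equation}\label{EQ03}
 \re(\cA X,X)=-b(v,v),
\end{equation}
and $I-\cA$ is onto by the Lax-Milgram lemma (see \eqref{EQ20} below). Thus
$\cA$ generates a contraction semigroup. A \emph{normal mode} is a root vector
of $\cA$, i.e., a nonzero element of $\ker(z-\cA)^k$ for some $z\in\CC$ and
$k\in\mathbb N$. The essential spectrum $\Sigma$ is the set of $z$ for which
$z-\cA$ is not Fredholm.

Next, we define the decoupled operator. Let $S$ be the self-adjoint operator in
$H_\ff$ given by the form $b$ on $V_\ff$. This is the Stokes operator with the
traction-free condition on $\Gamma$, and we denote its eigenvalues by
$0<\alpha_1\leq\alpha_2\leq\cdots$. Let $\cA_\ee$ be the skew-adjoint generator
of the Lam\'e system with the condition $w|_\Gamma=0$, acting in
$L^2(\Oe)\times V_\ee$. Its eigenvalues are $\pm i\omega_j$, where
$0<\omega_1\leq\omega_2\leq\cdots$, and Weyl's law \cite{M} states that
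\begin{equation}\label{EQ04}
 \#\{j\geq1:\omega_j\leq r\}\sim
 \frac{|B_1|\,|\Oe|}{(2\pi)^d}
 \Bigl((d-1)\Bigl(\frac\rho\mu\Bigr)^{d/2}
 +\Bigl(\frac{\rho}{\lambda+2\mu}\Bigr)^{d/2}\Bigr)r^d
\end{equation}
as $r\to\infty$. For $j\leq0$, we put $\alpha_j=\alpha_1$ and
$\omega_j=\omega_1$. With $W_\cc=W\ominus V_\ee$, define the normal operator
\[
 \cA_0=(-S)\oplus\cA_\ee\oplus0\qquad\text{on}\qquad
 \cH=H_\ff\oplus(L^2(\Oe)\times V_\ee)\oplus W_\cc .
\]
Let $\Pi_\pp$, $\Pi_\cc$, and $\Pi_\pm$ be the orthogonal projections onto
$H_\ff$, onto $W_\cc$, and onto the closed span of the eigenvectors with
the eigenvalues $\pm i\omega_j$, respectively.

The first theorem describes the structure of the system for an arbitrary
Lipschitz interface.

\begin{Theorem}\label{T01}
Let $\nu>0$. Then $\Sigma$ is a compact subset of $(-\infty,0)$, and the rest of
the spectrum of $\cA$ consists of isolated eigenvalues of finite algebraic
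multiplicity. There are bounded projections $P_k$, where
$k\in\{+,-,\pp,\cc\}$, commuting with $e^{t\cA}$, such that $\sum_kP_k=I$,
$P_kP_l=0$ for $k\neq l$, and $P_k-\Pi_k$ is compact. The restrictions $\cA_k$
of $\cA$ to $\cH_k=P_k\cH$ have the following properties.
\begin{enumerate}
\item[(i)] We have $\spec\cA_\pm=\spec\cA\cap\{\pm\im z>0\}$, and $\cA_-$ is the
complex conjugate of $\cA_+$. For some $m\in\mathbb Z$ and some compact
operator $K$ on $\ell^2$, the operator $\cA_+$ is similar to
$\diag(i\omega_{j+m})_{j\geq1}+K$. The root vectors of $\cA_\pm$ are complete in
$\cH_\pm$. The eigenvalues $z_j$ of $\cA_+$, ordered by modulus and repeated
according to algebraic multiplicity, satisfy
\begin{equation}\label{EQ05}
 \lim_{j\to\infty}\frac{\im z_j}{\omega_j}=1,\qquad
 -C|z_j|^{-1/2}\leq\re z_j\leq0 .
\end{equation}
\item[(ii)] The space $\cH_\pp$ has a Riesz basis of eigenvectors of $\cA_\pp$.
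The eigenvalues $-\beta_j$, where $0<\beta_1\leq\beta_2\leq\cdots$, satisfy
$\beta_j/\alpha_{j+m'}\to1$ for some $m'\in\mathbb Z$.
\item[(iii)] The operator $\cA_\cc$ is bounded, and its spectrum lies in
$(-\infty,0)$. For almost every $\nu>0$, it is similar to a self-adjoint
operator.
\end{enumerate}
\end{Theorem}

In particular, $e^{t\cA}$ is analytic on $\cH_\pp$ and extends to a group on
$\cH_++\cH_-+\cH_\cc$. Our main result on completeness is as follows.

\begin{Theorem}\label{T02}
Assume that $\Gamma$ is of class $C^1$. Then
\begin{equation}\label{EQ06}
 \Sigma\subset\Bigl\{-\frac\mu\nu,\,-\frac{\theta\mu}{\nu}\Bigr\},
 \qquad\text{where }\theta=\frac{\lambda+\mu}{\lambda+3\mu}.
\end{equation}
For all $\nu>0$ outside an at most countable set, the normal modes are complete
in $\cH$, and $\cH_\pp+\cH_\cc$ has a Riesz basis of normal modes. For every
$\nu>0$, the closed span of the normal modes has finite codimension in $\cH$.
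\end{Theorem}

The class $C^1$ cannot be replaced by the Lipschitz class. We say that
$\Oe\subset\RR^3$ has a \emph{circular edge} if, near some circle, it coincides
with the solid obtained by rotating a plane sector about the axis of the
circle. The sector lies in a meridian plane, has its vertex on the circle, and
has an opening in $(0,2\pi)\setminus\{\pi\}$. A finite circular cylinder is an
example. No symmetry is required away from the circle.

\begin{Theorem}\label{T03}
Let $d=3$, and assume that $\Oe$ has a circular edge. Then, for every $\nu>0$,
the closed span of the normal modes has infinite codimension in $\cH$.
\end{Theorem}

\begin{Remark}\label{R01}
A viscosity can be exceptional in Theorem~\ref{T02} only if one of the two
points in \eqref{EQ06} is an eigenvalue. We do not know whether completeness
can actually fail for such $\nu$. Also, we do not claim that the hyperbolic
modes form a basis.
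\end{Remark}

\begin{Remark}\label{R02}
The proofs also cover the scalar heat-wave system. In this case
$V=H^1_0(\Omega)$, $W=H^1(\Oe)/\CC$,
$a(v,\phi)=\mu\int_{\Oe}\nabla v\cdot\nabla\bar\phi$, and
$b(v,\phi)=\nu\int_{\Of}\nabla v\cdot\nabla\bar\phi$. The pressure is absent,
\eqref{EQ04} is replaced by the scalar Weyl law, and \eqref{EQ06} becomes
$\Sigma\subset\{-\mu/\nu\}$.
\end{Remark}

Throughout, the implicit constants may depend on the domains and on
$\lambda,\mu,\nu,\rho$.

\section{Trace and hidden regularity inequalities}\label{sec03}

For $r\geq1$, we use the parabolic and hyperbolic norms
\[
 \Vert u\Vert_{\ff,r}^2=r\Vert u\Vert_\ff^2+\Vert\nabla u\Vert_{L^2(\Of)}^2,
 \qquad
 \Vert q\Vert_{\ee,r}^2=r^2\Vert q\Vert_\ee^2+\Vert\nabla q\Vert_{L^2(\Oe)}^2 .
\]
The first lemma compares them across the interface. Its first inequality is a
fixed frequency form of the space-time trace inequality in
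\cite[Lemma~3.1]{KLT}.

\begin{Lemma}\label{L01}
For $r\geq1$, there is a linear map $u\mapsto\tilde u$ from $V_\ff$ to
$H^1(\Oe)$ such that $\tilde u=u$ on $\Gamma$ and
\begin{equation}\label{EQ10}
 \Vert u\Vert_{L^2(\Gamma)}\les r^{-1/4}\Vert u\Vert_{\ff,r},\qquad
 \Vert\tilde u\Vert_{\ee,r}\les r^{1/4}\Vert u\Vert_{\ff,r}.
\end{equation}
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{L01}]
Let $U$ be the Stein extension of $u$ to $\RR^d$, which is bounded in both $L^2$
and $H^1$. The set $\Gamma$ is covered by finitely many Lipschitz graphs, and
the $1/r$-neighborhood of a graph meets each vertical line in a set of length
$O(1/r)$. Using $\sup|U|^2\les\Vert U\Vert_{L^2(\RR)}\Vert U'\Vert_{L^2(\RR)}$
on these lines, we get
\[
 \Vert U\Vert_{L^2(\Gamma)}^2+r\int_{\dist(x,\Gamma)<1/r}|U|^2
 \les\Vert U\Vert_{L^2}\Vert U\Vert_{H^1}\les r^{-1/2}\Vert u\Vert_{\ff,r}^2 .
\]
Both inequalities follow, with $\tilde u=(1-r\dist(x,\Gamma))_+U$.
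\end{proof}

Next, we prove the hidden regularity in the form needed on a Lipschitz domain.
The argument is the multiplier method of \cite{LLT}, combined with an
approximation of the domain. If $w\in V_\ee$ and $\dive\sigma(w)\in L^2(\Oe)$,
the traction $\sigma(w)n$ is defined by
\begin{equation}\label{EQ11}
 \int_\Gamma\sigma(w)n\cdot\bar\phi
 =a(w,\phi)+\int_{\Oe}\dive\sigma(w)\cdot\bar\phi,\qquad\phi\in H^1(\Oe).
\end{equation}

\begin{Lemma}\label{L02}
{\rm(i)} If $Y$ is a finite linear combination of eigenvectors of $\cA_\ee$ and
$(w_t,w)=e^{t\cA_\ee}Y$, then
$\Vert\sigma(w)n\Vert_{L^2((0,1)\times\Gamma)}\les\Vert Y\Vert$.

{\rm(ii)} If $w\in V_\ee$ solves $\rho\zeta^2w-\dive\sigma(w)=\rho f$, where
$f\in L^2(\Oe)$ and $\re\zeta\geq1$, then
$\Vert\sigma(w)n\Vert_{L^2(\Gamma)}\les(\re\zeta)^{-1/2}\Vert f\Vert_\ee$.
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{L02}]
By \cite[Theorem~1.12]{V}, there are smooth domains $\Omega_j\Subset\Oe$
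exhausting $\Oe$ and a real vector field $h\in C_0^\infty(\RR^d)$ such that
$h\cdot n_j\geq1$ on $\partial\Omega_j$, where $n_j$ is the outward normal. We
claim that
\begin{equation}\label{EQ12}
 \Vert\sigma(w)n\Vert_{L^2(\Gamma)}^2\les
 \re\int_{\Oe}\dive\sigma(w)\cdot(h\cdot\nabla)\bar w+C\Vert\nabla w\Vert_{L^2}^2
\end{equation}
whenever $w\in V_\ee$ and $\dive\sigma(w)\in L^2$. Let $w_j$ be the
$a$-orthogonal projection of $w$ onto $H_0^1(\Omega_j)$. Then $w_j\to w$ in
$H^1$, while $\dive\sigma(w_j)=\dive\sigma(w)$ in $\Omega_j$ and
$w_j\in H^2(\Omega_j)$. Since $\nabla w_j=\partial_{n_j}w_j\otimes n_j$ on
$\partial\Omega_j$, integration by parts gives
\[
 \int_{\partial\Omega_j}(h\cdot n_j)\,\sigma(w_j):e(\bar w_j)
 =2\re\int_{\Omega_j}\dive\sigma(w)\cdot(h\cdot\nabla)\bar w_j
 +O(\Vert\nabla w_j\Vert_{L^2}^2).
\]
The left side controls $\Vert\sigma(w_j)n_j\Vert_{L^2(\partial\Omega_j)}^2$.
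Moreover, for $\phi\in H^1(\Oe)$,
\[
 \int_{\partial\Omega_j}|\phi|^2\leq\int_{\Omega_j}\dive(h|\phi|^2)
 \to\int_\Gamma(h\cdot n)|\phi|^2 ,
\]
and $\int_{\partial\Omega_j}\sigma(w_j)n_j\cdot\bar\phi$ converges to the right
side of \eqref{EQ11}. Thus \eqref{EQ12} follows by the Cauchy-Schwarz
inequality and duality.

(i) We integrate \eqref{EQ12} in time, using $\dive\sigma(w)=\rho w_{tt}$ and
\[
 \re\int_0^1\!\!\int_{\Oe}w_{tt}\cdot(h\cdot\nabla)\bar w
 =\re\int_{\Oe}w_t\cdot(h\cdot\nabla)\bar w\,\Big|_0^1
 +\frac12\int_0^1\!\!\int_{\Oe}(\dive h)|w_t|^2 .
\]
All the resulting terms are bounded by the conserved energy.

(ii) Let $s=\re\zeta$. Testing the equation with $\zeta w$ and taking the real
part, we get
$|\zeta|\Vert w\Vert_{L^2}+\Vert\nabla w\Vert_{L^2}\les s^{-1}\Vert f\Vert_\ee$.
The number $J=\int w\cdot(h\cdot\nabla)\bar w$ satisfies
$\re J=-\frac12\int(\dive h)|w|^2$, while $|\im\zeta^2|\leq2s|\zeta|$. Hence
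\[
 |\re(\zeta^2J)|\les|\zeta|^2\Vert w\Vert_{L^2}^2
 +s|\zeta|\Vert w\Vert_{L^2}\Vert\nabla w\Vert_{L^2}\les s^{-1}\Vert f\Vert_\ee^2 .
\]
The other terms in \eqref{EQ12} are at most
$C\Vert f\Vert_\ee\Vert\nabla w\Vert_{L^2}+C\Vert\nabla w\Vert_{L^2}^2
\les s^{-1}\Vert f\Vert_\ee^2$.
\end{proof}

For $z\in\CC$, we introduce the forms
\[
 t_\ff^z(u,\phi)=z(u,\phi)_\ff+b(u,\phi),\qquad
 t_\ee^z(q,\phi)=z^2(q,\phi)_\ee+a(q,\phi).
\]
They satisfy
\begin{equation}\label{EQ13}
 |t_\ff^z(u,u)|\gtrsim\Vert u\Vert_{\ff,|z|}^2,\qquad
 \re\bigl(\bar z\,t_\ee^z(q,q)\bigr)=\re z\,\bigl(|z|^2\Vert q\Vert_\ee^2+a(q,q)\bigr),
\end{equation}
where the first relation holds for $u\in V_\ff$, $|z|\geq1$, and
$|\arg z|\leq5\pi/6$. By the second, if $\re z\neq0$ and $u\in V_\ff$, there is a
unique $E_zu\in H^1(\Oe)$ such that $E_zu=u$ on $\Gamma$ and
$t_\ee^z(E_zu,\phi)=0$ for all $\phi\in V_\ee$. Taking conjugates, we also have
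$t_\ee^z(\phi,E_{\bar z}u)=0$ for $\phi\in V_\ee$. Denote
\[
 \Lambda=\{z\in\CC:|z|\geq1,\ |\re z|\geq|z|/2,\ |\arg z|\leq5\pi/6\}.
\]

\begin{Corollary}\label{C01}
For $u\in V_\ff$, we have
\begin{align}
 \Vert E_zu\Vert_{\ee,|z|}&\les|z|^{1/4}\Vert u\Vert_{\ff,|z|},
 &&z\in\Lambda,\label{EQ14}\\
 \Vert E_zu\Vert_\ee&\les(\re z)^{-1/2}\Vert u\Vert_{L^2(\Gamma)},
 &&\re z\geq1.\label{EQ15}
\end{align}
\end{Corollary}

\begin{proof}[Proof of Corollary~\ref{C01}]
For $z\in\Lambda$, we apply \eqref{EQ13} to $E_zu-\tilde u\in V_\ee$, obtaining
$\Vert E_zu\Vert_{\ee,|z|}\les\Vert\tilde u\Vert_{\ee,|z|}$, and thus
\eqref{EQ14}. Next, let $w$ be as in Lemma~\ref{L02}(ii), with $\zeta=\bar z$.
Then \eqref{EQ11} with $\phi=E_zu$ gives
$\int_\Gamma\sigma(w)n\cdot\bar u=-(f,E_zu)_\ee$. Since $f$ is arbitrary,
\eqref{EQ15} follows.
\end{proof}

\section{The nonhomogeneous resolvent problem}\label{sec04}

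Write $R(z)=(z-\cA)^{-1}$ and $R_0(z)=(z-\cA_0)^{-1}$. Let
$\mathsf m,\mathsf b,\mathsf a$ be the operators from $V$ to its antidual $V'$
given by $(\cdot,\cdot)_H$, $b$, and $a$, and put $D^*g=a(g,\cdot)\in V'$. For
$z\neq0$, the equation $(z-\cA)(v,w)=(f,g)$ is equivalent to $v\in V$ and
\begin{equation}\label{EQ20}
 (z^2\mathsf m+z\mathsf b+\mathsf a)v=zf-D^*g,\qquad w=z^{-1}(g+Dv).
\end{equation}

\begin{Lemma}\label{L03}
The operator $\cA$ is invertible, $\Sigma$ is a compact subset of $(-\infty,0)$,
and $\spec\cA\setminus\Sigma$ consists of isolated eigenvalues of finite
algebraic multiplicity. For $z\notin\spec\cA\cup\spec\cA_0$ with $|z|$ large,
$R(z)-R_0(z)$ is the sum of a compact operator and an operator of norm
$O(|z|^{-2})$.
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{L03}]
Let $(f,g)\in\cH$. Since $D$ is onto and $b$ is coercive on $\ker D$, there is a
unique $v\in V$ such that $Dv=g$ and the functional $(f,\cdot)_H+b(v,\cdot)$
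vanishes on $\ker D$. This functional then equals $-a(w,\cdot)$ for a unique
$w\in W$. Thus $\cA$ is invertible.

The operator $z\mathsf b+\mathsf a$ is invertible for $z\notin(-\infty,0]$ by the
Lax-Milgram lemma. Let $V_1$ be the orthogonal complement of $V_\ee$ in $V$ with
respect to $a+b$. The decomposition $V=V_\ee\oplus V_1$ is orthogonal for both
$a$ and $b$. An element $v\in V_1$ minimizes $a$ among the fields with the same
trace on $\Gamma$, so $a(v,v)\les b(v,v)$ by Lemma~\ref{L01}. Therefore, for all
large $|z|$,
\begin{equation}\label{EQ21}
 |zb(v,v)+a(v,v)|\gtrsim|z|\Vert v\Vert_V^2,\qquad v\in V_1,
\end{equation}
and $z\mathsf b+\mathsf a$ is invertible for these $z$ as well. Since $\mathsf m$
is compact, \eqref{EQ20} shows that
\begin{equation}\label{EQ22}
 z\neq0\text{ and }z\mathsf b+\mathsf a\text{ is Fredholm}
 \quad\Longrightarrow\quad z\notin\Sigma .
\end{equation}
Hence the closed set $\Sigma$ is a compact subset of $(-\infty,0)$. Its
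complement is connected, and the analytic Fredholm theorem gives the assertion
on $\spec\cA\setminus\Sigma$.

Finally, let $|z|$ be large and outside both spectra. The operator on the left
side of \eqref{EQ20} is injective and has index zero. It is thus invertible,
and its inverse differs from $(z\mathsf b+\mathsf a)^{-1}$ by a compact
operator. The embeddings $V\subset H\subset V'$ are compact, so $R(z)$ agrees,
modulo compact operators, with
\[
 (f,g)\mapsto\bigl(0,\ z^{-1}g-z^{-1}D(z\mathsf b+\mathsf a)^{-1}D^*g\bigr).
\]
The $V_\ee$-component of $(z\mathsf b+\mathsf a)^{-1}D^*g$ is the orthogonal
projection of $g$ onto $V_\ee$, and the $V_1$-component is
$O(|z|^{-1}\Vert g\Vert)$ by \eqref{EQ21}. Thus the last map equals
$z^{-1}\Pi_\cc+O(|z|^{-2})$. It remains to note that $R_0(z)-z^{-1}\Pi_\cc$ is
compact.
\end{proof}

The following estimate allows us to separate the branches.

\begin{Lemma}\label{L04}
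If $z\in\Lambda$ and $|z|$ is sufficiently large, then $z\notin\spec\cA$ and
\begin{equation}\label{EQ23}
 \Vert R(z)-R_0(z)\Vert\les|z|^{-5/4},\qquad\Vert R(z)\Vert\les|z|^{-1}.
\end{equation}
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{L04}]
Let $r=|z|$ and $\Vert(f,g)\Vert\leq1$. Denote by $u^0$, $q^0$, and $w^0$ the
fluid velocity, the solid velocity, and the displacement in $R_0(z)(f,g)$. Then
$u^0\in V_\ff$, $q^0\in V_\ee$, $zw^0-q^0=g$, and
\[
 t_\ff^z(u^0,\cdot)=(f,\cdot)_\ff\ \text{ on }V_\ff,\qquad
 z(q^0,\cdot)_\ee+a(w^0,\cdot)=(f,\cdot)_\ee\ \text{ on }V_\ee .
\]
Since $\cA_0$ is normal with spectrum in $(-\infty,0]\cup i\RR$, we have
$\Vert R_0(z)\Vert\leq2/r$. Also, $\Vert u^0\Vert_{\ff,r}\les r^{-1/2}$ by
\eqref{EQ13}.

Testing \eqref{EQ20} with $V_\ee$, we see that every solution has the form
\[
 v=(u,\,q^0+E_zu),\qquad w=w^0+z^{-1}E_zu,
\]
for some $u\in V_\ff$. Conversely, such a pair is a solution exactly when it
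satisfies the equation for the test functions $(\phi,\tilde\phi)$, where
$\phi\in V_\ff$ and $\tilde\phi$ is given by Lemma~\ref{L01}. In terms of
$y=u-u^0$, this condition reads
\begin{equation}\label{EQ24}
 t_\ff^z(y,\phi)+z^{-1}t_\ee^z(E_zy,\tilde\phi)
 =-z^{-1}t_\ee^z(E_zu^0,\tilde\phi)-(zq^0-f,\tilde\phi)_\ee-a(w^0,\tilde\phi).
\end{equation}
By \eqref{EQ10} and \eqref{EQ14},
\[
 |z^{-1}t_\ee^z(E_zy,\tilde\phi)|\les r^{-1/2}\Vert y\Vert_{\ff,r}\Vert\phi\Vert_{\ff,r}.
\]
Hence, for large $r$, the form on the left side of \eqref{EQ24} satisfies the
same lower bound as $t_\ff^z$, and \eqref{EQ24} has a unique solution. The right
side is bounded by
\[
 Cr^{-1}\Vert\phi\Vert_{\ff,r}+Cr^{-1}\Vert\tilde\phi\Vert_{\ee,r}
 \les r^{-3/4}\Vert\phi\Vert_{\ff,r},
\]
so $\Vert y\Vert_{\ff,r}\les r^{-3/4}$. Thus $\Vert u-u^0\Vert_\ff\les r^{-5/4}$
and $\Vert u\Vert_{\ff,r}\les r^{-1/2}$. The solid part of
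$(R(z)-R_0(z))(f,g)$ has norm at most
$Cr^{-1}\Vert E_zu\Vert_{\ee,r}\les r^{-5/4}$, by \eqref{EQ14}, and \eqref{EQ23}
follows.
\end{proof}

\section{Decomposition of the Stokes-Lam\'e semigroup}\label{sec05}

For $X=(v,w)$ and $Y=(\phi,\psi)$, let
\[
 [X,Y]=(v,\phi)_H-a(w,\psi).
\]
This is a nondegenerate Hermitian form on $\cH$, and \eqref{EQ02} gives
\begin{equation}\label{EQ30}
 [X,\cA Y]=-b(v,\phi)-a(v,\psi)-a(w,\phi),\qquad X\in V\times W,\quad Y\in\dom\cA .
\end{equation}
Thus $\cA$ is symmetric with respect to $[\cdot,\cdot]$. As $\cA$ commutes with
complex conjugation, its spectrum is symmetric about the real axis, and
$[R(z)X,Y]=[X,R(\bar z)Y]$.

\subsection{Construction of the projections}
Fix a large $r_0$ such that the circle $|z|=r_0$ encloses $\Sigma$ and avoids the
spectra of $\cA$ and $\cA_0$, and such that Lemma~\ref{L04} applies for
$|z|\geq r_0$. Let $G_\cc=\{|z|<r_0\}$. The rays $\arg z=0,\pm3\pi/4$ divide
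$\{|z|>r_0\}$ into three open regions $G_+$, $G_-$, and $G_\pp$, which meet the
positive imaginary, negative imaginary, and negative real axes, respectively.
Set
\begin{equation}\label{EQ31}
 P_k=1_{G_k}(\cA_0)+\frac1{2\pi i}\int_{\partial G_k}(R(z)-R_0(z))\,dz .
\end{equation}
The integrals converge in norm by \eqref{EQ23}.

\begin{Lemma}\label{L05}
The operators $P_k$ are projections commuting with the resolvent of $\cA$, such
that $\sum_kP_k=I$ and $P_kP_l=0$ for $k\neq l$. Moreover,
$\spec\cA_k=\spec\cA\cap G_k$, the differences $P_k-\Pi_k$ are compact, and
$P_\pp$ and $P_\cc$ are symmetric with respect to $[\cdot,\cdot]$.
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{L05}]
The integrals in \eqref{EQ31} cancel upon summation, so $\sum_kP_k=I$. Let
$\gamma_{k,r}=\partial G_k\cap\{|z|\leq r\}$, and let $2\pi\delta_k$ be the
opening of $G_k$ at infinity, with $\delta_\cc=0$. For
$\zeta\notin\partial G_k$,
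\begin{equation}\label{EQ32}
 \frac1{2\pi i}\int_{\gamma_{k,r}}\frac{dz}{z-\zeta}\to1_{G_k}(\zeta)-\delta_k
 \qquad\text{as }r\to\infty .
\end{equation}
The left side is bounded uniformly in $r$ and $\zeta\in\spec\cA_0$, since for
$k\neq\cc$ the distances from $\zeta$ to both endpoints of $\gamma_{k,r}$ are
comparable to $r+|\zeta|$. By the spectral theorem for $\cA_0$, we obtain
\[
 P_kX=\delta_kX+\lim_{r\to\infty}\frac1{2\pi i}\int_{\gamma_{k,r}}R(z)X\,dz,
 \qquad X\in\cH .
\]
Hence $P_k$ commutes with the resolvent. Also, $P_\pp$ and $P_\cc$ are symmetric,
because $G_\pp$ and $G_\cc$ are invariant under conjugation. The resolvent
identity and \eqref{EQ32} give
\begin{equation}\label{EQ33}
 P_kR(\zeta)=\frac1{2\pi i}\int_{\partial G_k}\frac{R(z)}{\zeta-z}\,dz,
 \qquad\zeta\notin\overline{G_k}\cup\spec\cA .
\end{equation}
Therefore, $P_kR(\zeta)$ extends holomorphically to a neighborhood of
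$\CC\setminus G_k$. It tends to zero as $\zeta\to\infty$ in $\CC\setminus G_k$.
Indeed, this follows from \eqref{EQ23} for $\zeta\in\Lambda$, while for large
$\zeta\notin\Lambda$ we have $|\zeta-z|\gtrsim|\zeta|+|z|$ in \eqref{EQ33}.

Now, let $l\neq k$ and $\zeta\notin\overline{G_l}\cup\spec\cA$. By Cauchy's theorem
in $G_l$,
\[
 P_kP_lR(\zeta)=\frac1{2\pi i}\int_{\partial G_l}\frac{P_kR(z)}{\zeta-z}\,dz=0 .
\]
Thus $P_kP_l=0$, and then $P_k^2=P_k$. The resolvent of $\cA_k$ is defined on a
dense subset of $\CC$ and is locally bounded near every point outside $G_k$. This
implies $\spec\cA_k\subset G_k$, and so $\spec\cA_k=\spec\cA\cap G_k$.

For $k\neq\cc$, we close $\gamma_{k,r}$ by an arc of a circle $|z|=r$ avoiding
both spectra. The integral of $R-R_0$ over the closed contour is a finite sum of
residues of finite rank. By Lemma~\ref{L03}, the integral over the arc is within
$O(1/r)$ of a compact operator. Letting $r\to\infty$, we conclude that the
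integral in \eqref{EQ31} is compact. As $1_{G_k}(\cA_0)-\Pi_k$ has finite rank,
$P_k-\Pi_k$ is compact. The case $k=\cc$ follows by summation.
\end{proof}

\subsection{The real spectrum}
Let $\cX$ be a Hilbert space, and let $\langle X,Y\rangle=(GX,Y)$, where $G$ is
self-adjoint and injective and $G-I$ is compact. We call such a form a
\emph{Pontryagin form}. If $\kappa<\infty$ is the number of negative eigenvalues
of $G$, then every subspace on which the form is nonpositive has dimension at
most $\kappa$. Pontryagin's theorem \cite[Chapter~IX]{B} states that every
bounded operator which is symmetric with respect to the form has an invariant
nonpositive subspace of dimension $\kappa$. We need the following standard
consequences.

\begin{Lemma}\label{L06}
Let $T$ be a bounded operator on $\cX$ with real spectrum, which is symmetric with
respect to a Pontryagin form.
\begin{enumerate}
\item[(i)] The norm $\Vert e^{itT}\Vert$ grows at most polynomially in $t\in\RR$.
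\item[(ii)] If $\langle X,X\rangle\neq0$ for every eigenvector $X$, then $T$ is
similar to a self-adjoint operator.
\item[(iii)] If all eigenvalues are isolated in the spectrum and have finite
algebraic multiplicity, then there is a symmetric Riesz projection $P$ of finite
rank such that the form is an equivalent inner product on $\ker P$.
\item[(iv)] If $\spec T$ is countable, then the closed span of the root vectors
has finite codimension.
\end{enumerate}
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{L06}]
Let $\cM$ be the subspace given by Pontryagin's theorem. Denote by $\cM^\perp$
its orthogonal space with respect to the form, and put $\cN=\cM\cap\cM^\perp$.
These subspaces are invariant, and $\cM^\perp$ has codimension $\kappa$. The form
is nonnegative on $\cM^\perp$, since otherwise $\cM$ could be enlarged, and its
kernel there is $\cN$. Its Gram operator on any closed subspace is a compact
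perturbation of the identity. It therefore induces an equivalent inner product on
$\cM^\perp/\cN$, in which the induced operator $\hat T$ is self-adjoint.

With respect to the chain $\cN\subset\cM^\perp\subset\cX$, the operator $T$ is
block triangular, and the diagonal blocks are $\hat T$ and two finite matrices.
If $T-z$ is invertible, then so are the two finite blocks of $T-z$, and hence so
is $\hat T-z$. Thus all three blocks have their spectra in $\spec T$, and (i)
follows from Duhamel's formula.

In (ii), we have $\cN=\{0\}$, as otherwise $\cN$ would contain an eigenvector.
Then $\cX$ is the direct sum of $\cM$ and $\cM^\perp$, and changing the sign of
the form on $\cM$ gives the required inner product.

In (iii), let $P$ correspond to the eigenvalues of $T|_{\cM}$. Then $P$ is
symmetric and $\ker P\subset\cM^\perp$, so the form is nonnegative and
nondegenerate on $\ker P$.

In (iv), the self-adjoint operator $\hat T$ has countable spectrum and thus an
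orthonormal basis of eigenvectors. The preimage in $\cM^\perp$ of the line through
an eigenvector is finite dimensional and invariant, so it is spanned by root
vectors of $T$. Hence the closed span of the root vectors contains $\cM^\perp$.
\end{proof}

By Lemma~\ref{L05}, the form $[\cdot,\cdot]$ is nondegenerate on $\cH_\pp$ and on
$\cH_\cc$. Since $X=\Pi_kX+(P_k-\Pi_k)X$ for $X\in\cH_k$, the map $X\mapsto w$ is
compact on $\cH_\pp$, and $X\mapsto v$ is compact on $\cH_\cc$. From
\[
 [X,X]=\Vert X\Vert^2-2a(w,w)=2\Vert v\Vert_H^2-\Vert X\Vert^2,
\]
we infer that
\begin{equation}\label{EQ34}
 [\cdot,\cdot]\text{ is a Pontryagin form on }\cH_\pp,\text{ and }
 -[\cdot,\cdot]\text{ is a Pontryagin form on }\cH_\cc .
\end{equation}

We now make two finite rank changes in the projections. By symmetry, the form
vanishes identically on the span of the eigenvectors with eigenvalues in the upper
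half-plane. So \eqref{EQ34} shows that $\cA_\pp$ and $\cA_\cc$ have only finitely
many nonreal eigenvalues. We subtract their Riesz projections from $P_\pp$ and
$P_\cc$ and add them to $P_+$ or $P_-$, according to the sign of the imaginary
part. The removed sets are invariant under conjugation, so $P_\pp$ and $P_\cc$
remain symmetric, and \eqref{EQ34} persists. Next, we apply Lemma~\ref{L06}(iii)
to $T=\cA_\pp^{-1}$ and transfer the resulting Riesz projection from $P_\pp$
to~$P_\cc$.

From here on, $P_k$ denotes the modified projections. The differences $P_k-\Pi_k$
are still compact, \eqref{EQ34} holds, $\cA_\cc$ is bounded with spectrum in
$(-\infty,0)$, and $\spec\cA_\pm=\spec\cA\cap\{\pm\im z>0\}$. In addition,
$[\cdot,\cdot]$ is an equivalent inner product on $\cH_\pp$, in which $\cA_\pp$ is
self-adjoint with discrete negative spectrum.

The next lemma is a variant of Sard's theorem which allows for eigenvalues
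embedded in $\Sigma$.

\begin{Lemma}\label{L07}
For almost every $\nu>0$, every eigenvector $X$ of $\cA$ with a real eigenvalue
satisfies $[X,X]\neq0$.
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{L07}]
Write $b=\nu b_1$. An eigenvector with a real eigenvalue $z$ has the form
$X=(v,z^{-1}Dv)$, where $z\neq0$, and $b_1(v,v)>0$ by \eqref{EQ03}. Let
$\mathcal T\subset\RR^2\times V$ be the set of all corresponding triples
$(\nu,z,v)$ with $b_1(v,v)=1$ and $[X,X]=0$. For these triples,
$(z\mathsf m+\mathsf b+z^{-1}\mathsf a)v=0$. Given two of them, we test each
equation with the other eigenfunction and subtract, obtaining
\[
 (\nu-\nu')\,b_1(v,v')=-(z-z')[X,X'].
\]
Hence, for every $\epsilon>0$, each point of $\mathcal T$ has a neighborhood in
$\mathcal T$ in which any two points satisfy
\begin{equation}\label{EQ35}
 |\nu-\nu'|\leq\epsilon|z-z'| .
\end{equation}
By separability, $\mathcal T$ is covered by countably many bounded neighborhoods
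of this kind with $\epsilon=1$. On each of them we have $\nu=F(z)$, where $z$
ranges over a bounded set $Z$ and $F\colon\RR\to\RR$ is Lipschitz. For any
$\epsilon>0$, \eqref{EQ35} shows that $Z$ is a countable union of sets on which $F$
is $\epsilon$-Lipschitz. The same bound holds on their closures. Making these
closures disjoint, we get $|F(Z)|\leq\epsilon|\overline Z|$ for the outer measure.
Thus $F(Z)$ is a null set.
\end{proof}

\subsection{The nonreal spectrum}
Note that $e^{t\cA_0}$ is a unitary group on $\Pi_+\cH$.

\begin{Lemma}\label{L08}
For $t\in[0,1]$, the operator $K_t=e^{-t\cA_0}\Pi_+e^{t\cA}-\Pi_+$ is compact.
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{L08}]
Let $X\in\dom\cA$, and let $Y\in\Pi_+\cH$ be a finite linear combination of
eigenvectors of $\cA_0$. Write $e^{t\cA}X=(v,w)$, $u=v|_{\Of}$, and
$e^{t\cA_0}Y=(\psi_t,\psi)$. Using \eqref{EQ02} with the test function
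$\psi_t\in V_\ee$, and then \eqref{EQ11}, we get
\[
 \frac{d}{dt}(e^{t\cA}X,e^{t\cA_0}Y)=a(v,\psi)+(v,\psi_{tt})_\ee
 =\int_\Gamma u\cdot\sigma(\bar\psi)n .
\]
By Lemma~\ref{L02}(i), it follows that
\begin{equation}\label{EQ36}
 \Vert K_tX\Vert\les\Vert u\Vert_{L^2((0,1)\times\Gamma)} .
\end{equation}
Since $\Vert u\Vert_{L^2((0,1),H^1(\Of))}\les\Vert X\Vert$ by \eqref{EQ03}, the
inequality \eqref{EQ36} extends to all $X\in\cH$. Suppose that
$X_j\rightharpoonup0$. For every $t$, we have $u_j(t)\rightharpoonup0$ in
$L^2(\Of)$, with a uniform bound. Hence $u_j\to0$ in $L^2((0,1),H^{-1}(\Of))$ by
dominated convergence. Ehrling's inequality
$\Vert u\Vert_{L^2(\Gamma)}\leq\epsilon\Vert u\Vert_{H^1}+C_\epsilon\Vert u\Vert_{H^{-1}}$
and \eqref{EQ36} then give $K_tX_j\to0$.
\end{proof}

\begin{Lemma}\label{L09}
Let $M>0$. If $z$ is an eigenvalue of $\cA$ with $|\re z|\leq M$ and $r=\im z$ is
sufficiently large, then $|\re z|\leq C_Mr^{-1/2}$.
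\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{L09}]
Let $u$ and $q$ be the fluid and solid velocities of a unit eigenvector. For
$\re\zeta>0$, put $N(\zeta)=t_\ee^\zeta(E_\zeta u,E_{\bar\zeta}u)$. The value does
not change if one of the two arguments is replaced by another field with the same
trace. In particular,
\[
 N(\zeta)-N(\zeta')=(\zeta^2-\zeta'^2)(E_\zeta u,E_{\bar\zeta'}u)_\ee .
\]
Let $\zeta_j=2^j+ir$ for $0\leq j\leq l$, where $r\leq2^l<2r$. By \eqref{EQ15}, we
have $|N(\zeta_j)-N(\zeta_{j+1})|\les r\Vert u\Vert_{L^2(\Gamma)}^2$ for $j<l$. As
$\zeta_l\in\Lambda$, \eqref{EQ14} gives
$|N(\zeta_l)|\les r^{1/2}\Vert u\Vert_{\ff,r}^2$. Summing and using \eqref{EQ10}, we
obtain
\[
 |N(\zeta_0)|\les r^{1/2}\log r\,\Vert u\Vert_{\ff,r}^2 .
\]
Now we test the homogeneous equation \eqref{EQ20} with
$(u,E_{\bar\zeta_0}u)\in V$. Since $q=u$ on $\Gamma$, this gives
\[
 z\,t_\ff^z(u,u)=-N(\zeta_0)-(z^2-\zeta_0^2)(q,E_{\bar\zeta_0}u)_\ee .
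\]
Here $|z^2-\zeta_0^2|\leq C_Mr$ and $\Vert q\Vert_\ee\leq1$. From \eqref{EQ13},
\eqref{EQ15}, and \eqref{EQ10}, we infer that
\[
 \Vert u\Vert_{\ff,r}^2\les r^{-1/2}\log r\,\Vert u\Vert_{\ff,r}^2
 +C_Mr^{-1/4}\Vert u\Vert_{\ff,r}.
\]
Thus $\Vert u\Vert_{\ff,r}\leq C_Mr^{-1/4}$ for large $r$, and the assertion follows
from $-\re z=b(u,u)$.
\end{proof}

We also recall a special case of the theorems of Keldysh.

\begin{Lemma}[{\cite[Chapter~V, \S\S8--11]{GK}}]\label{L10}
Let $B$ be a positive definite self-adjoint operator with compact resolvent, whose
eigenvalue counting function is asymptotic to $cr^d$, where $c>0$. If $K$ is
bounded, then the root vectors of $B+K$ are complete, and the number of its
eigenvalues in $\{|z|\leq r\}$, counted with algebraic multiplicity, is asymptotic
to $cr^d$.
\end{Lemma}

\begin{proof}[Proof of Theorem~\ref{T01}]
The statements on $\Sigma$, on the projections, and on the location of the spectra
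have been proven above. Part (iii) follows from \eqref{EQ34} and
Lemmas~\ref{L06}(ii) and~\ref{L07}.

For the other two parts, we identify $\Pi_+\cH$ and $\Pi_\pp\cH$ with
$\ell^2(\mathbb N)$ by means of orthonormal eigenbases of $\cA_0$. For
$m\in\mathbb Z$, let $\ell^2_m=\ell^2(\{j\in\mathbb Z:j>m\})$. Denote by
$Q_m\colon\ell^2(\mathbb N)\to\ell^2_m$ the restriction if $m\geq0$ and the extension
by zero if $m<0$. This is a Fredholm operator of index $m$. Since $P_k-\Pi_k$ is
compact, the map $\Pi_k\colon\cH_k\to\Pi_k\cH$ is Fredholm as well, with the
parametrix $P_k$.

(i) Define $U\colon\cH_+\to\Pi_+\cH$ by
\[
 UX=\int_0^1e^{-t\cA_0}\Pi_+e^{t\cA}X\,dt=\Pi_+X+\int_0^1K_tX\,dt .
\]
By Lemma~\ref{L08} and dominated convergence, the last term maps weakly null
sequences to null sequences. Hence $U$ is Fredholm. For $X\in\dom\cA_+$ and
$Y\in\Pi_+\cH\cap\dom\cA_0$, integration of the derivative of
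$(e^{t\cA}X,e^{t\cA_0}Y)$ over $(0,1)$ yields
\[
 (U\cA X,Y)+(UX,\cA_0Y)=(K_1X,Y).
\]
As $\cA_0$ is skew-adjoint on $\Pi_+\cH$, we conclude that $UX\in\dom\cA_0$ and
$U\cA X-\cA_0UX=K_1X$.

Choose $m$ so that $Q_mU$ has index zero, and let $B=\diag(\omega_j)_{j>m}$. There
is a finite rank operator $F=\sum_l(\cdot,Y_l)\xi_l$ such that $U_1=Q_mU+F$ is
invertible. By density, we may take $Y_l\in\dom\cA_+^*$ and $\xi_l\in\dom B$. Then
$U_1$ maps $\dom\cA_+$ into $\dom B$, and $U_1\cA_+-iBU_1$ extends to a compact
operator. Thus $iB+K$ is an extension of $U_1\cA_+U_1^{-1}$, for some compact $K$.
Large positive numbers belong to the resolvent sets of both operators, so the two
are equal.

Lemma~\ref{L10} and \eqref{EQ04} now give the completeness in $\cH_+$ and
$|z_j|/\omega_j\to1$. Since $|\re z_j|\leq\Vert K\Vert$, we obtain \eqref{EQ05} from
Lemma~\ref{L09}. The construction is symmetric under complex conjugation, which
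gives the assertions on $\cA_-$.

(ii) The Riesz basis is an eigenbasis of $\cA_\pp$ which is orthonormal with respect
to $[\cdot,\cdot]$. Choose $m'\in\mathbb Z$ and a finite rank operator $F$ so that
$U_2=Q_{m'}\Pi_\pp+F\colon\cH_\pp\to\ell^2_{m'}$ is invertible. For $s>0$, let
\[
 T_s=(I-sR(s))|_{\cH_\pp},\qquad
 T_s^0=\diag\Bigl(\frac{\alpha_j}{s+\alpha_j}\Bigr)_{j>m'} .
\]
These operators are self-adjoint in the respective inner products, have their
spectra in $[0,1]$, and tend to zero strongly as $s\to\infty$. By \eqref{EQ23},
\[
 U_2T_s-T_s^0U_2=-sQ_{m'}\Pi_\pp(R(s)-R_0(s))+FT_s-T_s^0F\to0
\]
in norm. Using polynomial approximation, we get
$\Vert U_2\chi(T_s)U_2^{-1}-\chi(T_s^0)\Vert\to0$ for every $\chi\in C([0,1])$. Given
$\epsilon>0$, take $\chi=1$ on $[0,1/2]$ and $\chi=0$ on
$[(1+\epsilon)/(2+\epsilon),1]$. Then $U_2\chi(T_s)U_2^{-1}$ is the identity on a
subspace of dimension $\#\{j:\beta_j\leq s\}$. For large $s$, the operator
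$\chi(T_s^0)$ is injective on this subspace, whence
\[
 \#\{j\geq1:\beta_j\leq s\}\leq\operatorname{rank}\chi(T_s^0)
 \leq\#\{j\geq1:\alpha_{j+m'}\leq(1+\epsilon)s\}.
\]
The same argument applies with the two sequences interchanged. Therefore,
$\beta_j/\alpha_{j+m'}\to1$.
\end{proof}

\section{Completeness of the normal modes}\label{sec06}

By Theorem~\ref{T01}, it only remains to study the root vectors of $\cA_\cc$.

\subsection{Interfaces of class $C^1$}
We locate the essential spectrum by freezing the interface.

\begin{Lemma}\label{L11}
Let $\Gamma$ be of class $C^1$. If $z<0$ and $z\nu\notin\{-\mu,-\theta\mu\}$, then
$z\mathsf b+\mathsf a$ is Fredholm.
\end{Lemma}

\begin{proof}[Proof of Lemma~\ref{L11}]
First, let the solid occupy $\RR^d_+=\{x_d>0\}$ and the fluid $\RR^d_-$. Denote the
corresponding forms by $a_0$ and $b_0$, and put $c_0=zb_0+a_0$. Let $\dot V$ be the
space of fields, modulo constants, such that $\nabla v\in L^2(\RR^d)$ and $\dive v=0$
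in $\RR^d_-$. By Korn's inequality, $a_0+b_0$ is an equivalent inner product on
$\dot V$.

The Fourier transform in $x'=(x_1,\dots,x_{d-1})$ decomposes $\dot V$ and both forms
into fibers. After a rotation and a dilation, the frequency is $\mathbf e_1$. The
fiber is the sum of three subspaces which are orthogonal for both forms. They consist
of the profiles supported in the fluid, where $a_0=0$, the profiles supported in the
solid, where $b_0=0$, and the continuous decaying profiles which solve the stationary
Stokes and Lam\'e equations on the respective half-lines. With
$\mathbf e_\pm=\mathbf e_1\pm i\mathbf e_d$, the decaying solutions of the Lam\'e
system are spanned by
\[
 e^{ix_1-x_d}\mathbf e_j\quad(1<j<d),\qquad e^{ix_1-x_d}\mathbf e_+,\qquad
 e^{ix_1-x_d}(\mathbf e_--2\theta x_d\mathbf e_+).
\]
Their tractions $-\sigma\mathbf e_d$ at $x_d=0$ equal their boundary values multiplied
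by $\mu$, $2\mu$, and $2\theta\mu$, respectively. The same formulas hold for the Stokes
system with $\mu$ replaced by $\nu$ and $\theta$ by $1$, where the last field has the
pressure $-4i\nu e^{ix_1-x_d}$. The reflection in $x_d$ only exchanges $\mathbf e_+$
and $\mathbf e_-$. Thus the eigenvalues of $a_0$ relative to $b_0$ on the third subspace
are $\mu/\nu$ and $\theta\mu/\nu$.

It follows that $c_0$ defines an isomorphism from $\dot V$ to $\dot V'$. For
$v\in H^1(\RR^d)$, we apply this to
$v-\nabla\Delta^{-1}(1_{\RR^d_-}\dive v)\in\dot V$ and obtain
\begin{equation}\label{EQ40}
 \Vert\nabla v\Vert_{L^2}\les
 \sup\bigl\{|c_0(v,\phi)|:\phi\in\dot V,\ \Vert\nabla\phi\Vert_{L^2}=1\bigr\}
 +\Vert\dive v\Vert_{L^2(\RR^d_-)} .
\end{equation}

We return to $\Omega$ and set $c=zb+a$. As this form is Hermitian, it suffices, by
Weyl's criterion, to show that $v_j\rightharpoonup0$ in $V$ and
$(z\mathsf b+\mathsf a)v_j\to0$ in $V'$ imply $v_j\to0$ in $V$. The map
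$\phi\mapsto\dive\phi|_{\Of}$ has a bounded right inverse
$\mathcal B\colon L^2(\Of)\to H^1_0(\Omega)$, obtained by extending the datum to $\Oe$
so that its mean vanishes and solving the divergence equation in $\Omega$. Define
$p_j\in L^2(\Of)$ by $(p_j,g)_\ff=c(v_j,\mathcal Bg)$. Then $p_j\rightharpoonup0$ and
\begin{equation}\label{EQ41}
 c(v_j,\phi)=(p_j,\dive\phi)_\ff+o(1)\Vert\phi\Vert_{H^1},\qquad\phi\in H_0^1(\Omega).
\end{equation}

Fix a small $\epsilon>0$. Every point of $\Gamma$ is the center of a ball
$\mathcal O\subset\Omega$ in which, after a rotation, $\Oe$ coincides with
$\{x_d>g(x')\}$, where $\Vert\nabla g\Vert_{L^\infty(\RR^{d-1})}\leq\epsilon$. Let
$\Phi(x)=(x',x_d-g(x'))$, and let $\chi\in C_0^\infty(\mathcal O)$ be real. We apply
\eqref{EQ40} to $(\chi v_j)\circ\Phi^{-1}$; by isotropy, the constant does not depend
on the rotation. Since $v_j\to0$ in $L^2$, the divergence term is at most
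$C\epsilon\Vert\nabla(\chi v_j)\Vert_{L^2}+o(1)$.

For $\phi$ as in \eqref{EQ40}, let $\psi=\phi\circ\Phi$, normalized to have zero mean on
$\mathcal O$. These functions form a bounded subset of $H^1(\mathcal O)$, which is
precompact in $L^2(\mathcal O)$, and
$\Vert\dive\psi\Vert_{L^2(\mathcal O\cap\Of)}\les\epsilon$. Hence, uniformly in $\phi$,
\[
 c(\chi v_j,\psi)=c(v_j,\chi\psi)+o(1)=(\chi p_j,\dive\psi)_\ff+o(1),
\]
where we used \eqref{EQ41}. The left side differs from
$c_0((\chi v_j)\circ\Phi^{-1},\phi)$ by $O(\epsilon)\Vert\nabla(\chi v_j)\Vert_{L^2}$.
Absorbing the terms of this type, we arrive at
\begin{equation}\label{EQ42}
 \Vert\chi\nabla v_j\Vert_{L^2}\leq C\epsilon\Vert\chi p_j\Vert_\ff+o(1),
\end{equation}
with $C$ independent of $\epsilon$ and $\chi$.

If instead $\chi$ is smooth and vanishes on $\Oe$ or on $\Of$, then \eqref{EQ41} with
$\phi=\chi^2v_j$ gives $c(\chi v_j,\chi v_j)\to0$. The form $c$ is definite on the fields
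supported in one medium, so \eqref{EQ42} holds again, by Korn's inequality. Now we sum
the squares of \eqref{EQ42} over a finite family of such cutoffs with $\sum\chi^2=1$ on
$\overline\Omega$. This yields
$\limsup_j\Vert\nabla v_j\Vert_{L^2}\leq C\epsilon\sup_j\Vert p_j\Vert_\ff$, and
$\epsilon$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T02}]
The inclusion \eqref{EQ06} follows from Lemma~\ref{L11} and \eqref{EQ22}. In particular,
$\spec\cA_\cc$ is countable. By \eqref{EQ34}, Lemma~\ref{L06}(iv), and Theorem~\ref{T01},
the closed span of the normal modes has finite codimension.

Suppose that neither point in \eqref{EQ06} is an eigenvalue. Then Lemma~\ref{L06}(iii)
applies to $\cA_\cc$. Thus $\cA_\cc$ is similar to the direct sum of a finite matrix and
a self-adjoint operator with countable spectrum. Consequently, $\cH_\cc$ has a Riesz
basis of root vectors, and the normal modes are complete in $\cH$.

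Finally, let $c\in\{\mu,\theta\mu\}$, and write $b=\nu b_1$. If $-c/\nu$ is an eigenvalue,
then by \eqref{EQ20} there is a nonzero $v\in V$ such that
\[
 c^2\nu^{-2}(v,\phi)_H=c\,b_1(v,\phi)-a(v,\phi),\qquad\phi\in V.
\]
The form on the right is Hermitian and independent of $\nu$. Hence the vectors $v$
corresponding to different values of $\nu$ are orthogonal in the separable space $H$, and
there are at most countably many such values.
\end{proof}

\subsection{Interfaces with an edge}
We construct a wave packet for the group $e^{it\cA_\cc}$ which concentrates on the edge
as $t\to\infty$. Below, $O(t^{-\infty})$ means $O(t^{-N})$ for every $N$.

\begin{proof}[Proof of Theorem~\ref{T03}]
Let $(\varrho,\vartheta,x_3)$ be cylindrical coordinates about the axis of the edge. In
the $(\varrho,x_3)$-plane, let $(s,\varphi)$ be polar coordinates centered at the vertex,
chosen so that near the vertex the solid is the sector $S_\ee=\{|\varphi|<\gamma\}$ and
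the fluid is $S_\ff=\{\gamma<|\varphi|\leq\pi\}$. Here $\gamma\neq\pi/2$. Fix a small
closed disk $\mathcal O\subset\{\varrho>0\}$, centered at the vertex, in which this
description is valid, and a smooth real cutoff $\chi$ supported in its interior and equal
to $1$ near the vertex.

\emph{Step 1. A planar wave packet.} For $\xi\neq0$, set
\[
 g_\xi(\varphi)=
 \begin{cases}
  \cosh(\xi\varphi)/\cosh(\xi\gamma),&|\varphi|\leq\gamma,\\
  \cosh(\xi(\pi-|\varphi|))/\cosh(\xi(\pi-\gamma)),&|\varphi|\geq\gamma,
 \end{cases}
 \qquad
 z(\xi)=-\frac{\mu\tanh(\xi\gamma)}{\nu\tanh(\xi(\pi-\gamma))}.
\]
The function $s^{i\xi}g_\xi(\varphi)$ is harmonic in both sectors and continuous for
$s>0$. It is even in $\varphi$, and $\mu g_\xi'(\gamma-)=z(\xi)\nu g_\xi'(\gamma+)$. The
function $z$ is even, and it is not constant since $\gamma\neq\pi/2$. We may thus choose
$0\neq A\in C_0^\infty(\RR\setminus\{0\})$ and $\delta>0$ such that $z'\geq2\delta$ on the
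support of $A$. Define
\[
 \Psi(t,s,\varphi)=\int A(\xi)\,e^{i(tz(\xi)+\xi\log s)}g_\xi(\varphi)\,d\xi .
\]
By Plancherel's theorem in the variable $\log s$, the $L^2$ norms of
$\nabla\partial_t^k\Psi$ and $s^{-1}\partial_t^k\Psi$ on each sector are finite and
independent of $t$, for every $k\geq0$. The transmission condition for $g_\xi$ gives
\begin{equation}\label{EQ50}
 \mu\int_{S_\ee}\nabla\Psi\cdot\nabla\bar f
 -i\nu\int_{S_\ff}\nabla\Psi_t\cdot\nabla\bar f=0
\end{equation}
for smooth compactly supported $f$ vanishing near the vertex. Such functions are dense in
$H^1(\RR^2)$, so \eqref{EQ50} holds for all $f\in H^1(\RR^2)$.

For $t\geq1$ and $s\geq e^{-\delta t}$, the derivative of the phase satisfies
$tz'+\log s\gtrsim t+|\log s|$, and its higher derivatives are $O(t)$. Integrating by
parts, we get
\begin{equation}\label{EQ51}
 |\partial_t^k\Psi|+s|\nabla\partial_t^k\Psi|\leq C_{k,N}(t+|\log s|)^{-N},
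 \qquad s\geq e^{-\delta t}.
\end{equation}
On $\{s<e^{-\delta t}\}$, we use H\"older's inequality and the above $L^2$ bounds.
Together, these give
\begin{equation}\label{EQ52}
 \Vert\partial_t^k\Psi\Vert_{L^2(\mathcal O)}
 +\Vert\nabla\partial_t^k\Psi\Vert_{L^{3/2}(\mathcal O)}=O(t^{-\infty}).
\end{equation}

\emph{Step 2. An approximate solution.} The field
$\eta(t)=\varrho\chi\Psi(t)\,\mathbf e_\vartheta$ is divergence-free, and
$\eta\in C^\infty(\RR,V)$. For $\phi\in V$, let $f$ be the average of
$\phi_\vartheta/\varrho$ in $\vartheta$, so that
$\Vert f\Vert_{H^1(\mathcal O)}\les\Vert\phi\Vert_V$. The only nonzero strains of $\eta$ are
$2e_{\varrho\vartheta}=\varrho\partial_\varrho(\chi\Psi)$ and
$2e_{3\vartheta}=\varrho\partial_3(\chi\Psi)$. The averages of the same strains of $\phi$
are $\varrho\partial_\varrho f$ and $\varrho\partial_3f$. Therefore,
\[
 a(\eta,\phi)=2\pi\mu\int_{S_\ee}\varrho^3\nabla(\chi\Psi)\cdot\nabla\bar f,\qquad
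 b(\eta_t,\phi)=2\pi\nu\int_{S_\ff}\varrho^3\nabla(\chi\Psi_t)\cdot\nabla\bar f,
\]
where the gradients and the integrals are planar. We write
\[
 \varrho^3\nabla(\chi\Psi)\cdot\nabla\bar f
 =\nabla\Psi\cdot\nabla(\varrho^3\chi\bar f)+\varrho^3\Psi\nabla\chi\cdot\nabla\bar f
 -\bar f\,\nabla\Psi\cdot\nabla(\varrho^3\chi),
\]
and similarly for $\Psi_t$. In the combination
\[
 L_t(\phi)=-(\eta_{tt},\phi)_H-ib(\eta_t,\phi)+a(\eta,\phi),
\]
the contributions of the first terms cancel by \eqref{EQ50}. The rest is estimated by
\eqref{EQ52} and the embedding $H^1(\mathcal O)\subset L^3(\mathcal O)$. Thus
\begin{equation}\label{EQ53}
 \Vert L_t\Vert_{V'}=O(t^{-\infty}).
\end{equation}

Let $X(t)=(-i\eta_t,D\eta)$. By \eqref{EQ52}, the fields $\eta$, $\eta_t$, and $\eta_{tt}$
tend to zero in $H$, while $\eta$ is bounded in $V$. By \eqref{EQ51}--\eqref{EQ52} and the
conservation of $\Vert\nabla\Psi\Vert_{L^2(S_\ee)}$, the energy $a(\eta,\eta)$ has a positive
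limit. Hence
\begin{equation}\label{EQ54}
 X(t)\rightharpoonup0,\qquad\lim_{t\to\infty}\Vert X(t)\Vert>0 .
\end{equation}
Restricting \eqref{EQ53} to $V_\ee$, we see that the projection of $D\eta$ onto $V_\ee$ tends
to zero. Thus $X(t)-\Pi_\cc X(t)\to0$. As $P_\cc-\Pi_\cc$ is compact, the function
$Z(t)=P_\cc X(t)$ satisfies $X(t)-Z(t)\to0$.

\emph{Step 3. An exact orbit.} For $Y=(\phi,\psi)\in\cH_\cc$, the symmetry of $P_\cc$ and
\eqref{EQ30} give
\[
 [Z_t-i\cA_\cc Z,Y]=[X_t,Y]-i[X,\cA Y]=iL_t(\phi).
\]
Since $\cA_\cc$ is bounded, \eqref{EQ02}--\eqref{EQ03} imply
$\Vert\phi\Vert_V\les\Vert Y\Vert$. The Gram operator of a Pontryagin form is invertible, so
\eqref{EQ53} yields $\Vert Z_t-i\cA_\cc Z\Vert=O(t^{-\infty})$. By Lemma~\ref{L06}(i), the
limit $Z_\infty=\lim_{t\to\infty}e^{-it\cA_\cc}Z(t)$ exists, and
\[
 e^{it\cA_\cc}Z_\infty-Z(t)
 =\int_t^\infty e^{i(t-\tau)\cA_\cc}(Z_t-i\cA_\cc Z)(\tau)\,d\tau\to0 .
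\]
By \eqref{EQ54}, the orbit $e^{it\cA_\cc}Z_\infty$ tends to zero weakly but not in norm. In
particular, it spans an infinite dimensional space.

Let $Y$ be a normal mode. Then $P_\cc Y$ is either zero or a root vector of $\cA_\cc$ with a
real eigenvalue. Hence
\[
 [e^{it\cA_\cc}Z_\infty,Y]=[Z_\infty,e^{-it\cA_\cc}P_\cc Y]
\]
is a polynomial in $t$ multiplied by a function of modulus one. It tends to zero as
$t\to\infty$, and so it vanishes identically. We have found an infinite dimensional space
which is orthogonal to all normal modes with respect to the nondegenerate form
$[\cdot,\cdot]$, and the theorem follows.
\end{proof}

\end{document}
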